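# FLOWS NEAR COMPACT INVARIANT SETS: A SHORT PROOF OF TEIXEIRA'S CLASSIFICATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Teixeira's theorem that one of twenty eight phenomena occurs near any compact, invariant, proper subset of a continuous flow on a locally compact, connected metric space. The theorem is obtained in full, including the incompatibility of its five groups of cases. The dynamical work is reduced to two intersections of nested compact sets. The first yields attractors, repellers, shells and trees, and the second yields a continuum of minimal sets. As a corollary, two statements on the number of periodic orbits and of aperiodic minimal sets, originally derived from the Continuum Hypothesis, are proved without it.

*Keywords:* continuous flows, compact invariant sets, minimal sets, Hausdorff metric, orbits of infinite height.

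**Contents.**
1. Introduction.
2. Definitions and basic facts.
3. Special orbital structures.
4. Lemmas.
5. The main theorem.
6. Cardinality of $\mathrm{Per}(M)$ and $\mathrm{Am}(M)$.

## 1. INTRODUCTION.

This paper gives a short proof of Teixeira's classification [7, Theorem 1] of the behaviour of a continuous flow near a compact invariant set $K$. The classification refines a theorem of Ura and Kimura [8] and Bhatia [1] (see also [2, Chapter VI]), according to which, in a locally compact metric space, at least one of the following is true:

- I. $K$ is asymptotically stable.
- II. $K$ is asymptotically stable for the reversed flow.
- III. Some orbit outside $K$ tends to $K$ in the future, and some orbit outside $K$ tends to $K$ in the past.
- IV. Each neighbourhood of $K$ contains a whole orbit outside $K$.

Teixeira's theorem describes what must be found in case IV. Roughly, if I–III fail, then arbitrarily near $K$ there are infinite descending chains of orbit closures, arranged in *shells* or *trees*, or there are isolated minimal sets, or there is a continuum of minimal sets. Sorting the minimal sets by their type and by the flow around them leads to twenty eight cases.

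The proof in [7], which is the only one known to us, goes through thirteen lemmas. (References to [7] follow the arXiv version dated 10 February 2012.) Three changes make it much shorter.

- **Sets isolated from minimal sets.** In [7] these are treated by means of a characterization of attractors, a version of the Ura–Kimura–Bhatia theorem and a two-sided lemma of Butler–McGehee type. Here a single one-sided statement, Lemma 1, does the work of all three. Applied to the complement of a neighbourhood, it produces repellers. Applied to a point, it produces the next orbit of a shell or tree. One side suffices because we divide the cases differently: we ask whether every nearby orbit closure contains an orbit issuing from $K$.

- **The continuum of minimal sets.** Lemma 7 of [7], proved in a separate section, constructs Cauchy sequences of minimal sets in the Hausdorff metric, with explicit control of radii. We intersect the largest invariant subsets of nested compact neighbourhoods instead. This needs no estimates and no Hausdorff metric (Lemma 3).

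- **The mixed case 10.4.** This is obtained from one argument that exchanges periodic and aperiodic minimal sets. Accumulating equilibria need no separate analysis.

The statement, the terminology and the division of the proof into cases A, B.1 and B.2 are Teixeira's. So are the halving of distances in the construction of trees, the use of a binary scheme to count minimal sets, and the idea of building the families in 10.4 inside small neighbourhoods of a sequence of minimal sets. Lemma 1 is a form of the classical argument with boundary points that underlies both [8] and the Butler–McGehee lemma [3]; Hofbauer [4] already used the Ura–Kimura theorem as a common source for persistence results. Lemma 3 follows the usual proof of the perfect set theorem [5, §6]. None of these results is assumed. We use only the textbook facts listed in section 2.

Sections 2 and 3 contain the definitions. Four lemmas are proved in section 4, and the theorem is stated and proved in section 5. Section 6 gives a corollary of the method and is not needed for the theorem.

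## 2. DEFINITIONS AND BASIC FACTS.

Throughout, $M$ is a locally compact metric space with a continuous flow $\theta:\mathbb R\times M\to M$, and $x_t:=\theta(t,x)$. We write $\mathcal O$, $\mathcal O^+$, $\mathcal O^-$ for the orbit and the half orbits of a point or set, and $\alpha$, $\omega$ for limit sets. The open $\epsilon$-neighbourhood of $X$ is $B(X,\epsilon)$, and
$$|Y|_X:=\sup\{\operatorname{dist}(y,X):y\in Y\}.$$

A *minimal set* is a nonvoid closed invariant set that contains no smaller one. It is *aperiodic* if it is neither an equilibrium orbit nor a periodic orbit.

**Definitions.** For $S\subset M$:

- $\mathrm{Ci}(S)$ is the family of nonvoid compact invariant subsets of $S$, and $\mathfrak S(S)$ consists of the connected ones.
- $\mathrm{CMin}(S)=\mathrm{Eq}(S)\sqcup\mathrm{Per}(S)\sqcup\mathrm{Am}(S)$ is the family of compact minimal sets in $S$, divided into equilibrium orbits, periodic orbits and aperiodic minimal sets.
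- For any family $\mathcal F$ of sets, $\mathcal F(S)$ consists of its members contained in $S$, and $\mathcal F^*$ is the union of its members.

Families of compact sets carry the Hausdorff metric $d_H$. A family $\mathcal F$ *accumulates in* $\mathcal G$ if its $d_H$-closure meets $\mathcal G$. It is *$\mathfrak c$-dense in itself* if every $d_H$-ball centred at a member contains at least $\mathfrak c=2^{\aleph_0}$ members.

**Definitions.** For $X\in\mathrm{Ci}(M)$ put
$$B^+(X):=\{x:\emptyset\ne\omega(x)\subset X\},\qquad B^-(X):=\{x:\emptyset\ne\alpha(x)\subset X\}.$$
Both sets are invariant and contain $X$. The set $X$ is

- *stable* if each neighbourhood of $X$ contains $\mathcal O^+(V)$ for some neighbourhood $V$ of $X$;
- *bi-stable in relation to* $S$ if each neighbourhood of $X$ contains $\mathcal O(S\cap V)$ for some neighbourhood $V$ of $X$;
- an *attractor* if it is stable and $B^+(X)$ is a neighbourhood of $X$;
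- a *repeller* if it is an attractor of the reversed flow;
- *stagnant* if $B^+(X)\ne X$ and $B^-(X)\ne X$;
- *isolated from minimals* if $U\setminus X$ contains no minimal set, for some neighbourhood $U$ of $X$.

A minimal set with the last property is called *isolated*.

The following facts are standard and will mostly be used without mention.

**(F1)** A compact set has arbitrarily small compact neighbourhoods.

**(F2)** If $\mathcal O^+(x)$ lies in a compact set $N$, then $\omega(x)\in\mathrm{Ci}(N)$. The same holds for $\mathcal O^-(x)$ and $\alpha(x)$.

**(F3)** Every member of $\mathrm{Ci}(M)$ contains a minimal set. A minimal set is connected, and it is contained in every closed invariant set that it meets. In particular, distinct minimal sets are disjoint.

**(F4)** The nonvoid compact connected subsets of a compact metric space form a $d_H$-compact space (Blaschke's theorem for continua, see [6, Chapter IV]). Invariance passes to $d_H$-limits, so $\mathfrak S(N)$ is compact whenever $N$ is compact.

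**(F5)** By continuity of the flow, the set $E$ of equilibria and the sets
$$F_n:=\{x:\ x_t=x\text{ for some }t\in[n,2n]\},\qquad n\ge1,$$
are closed and invariant. The set $F_n$ contains $E$ and all periodic orbits of period at most $n$, and it meets no aperiodic minimal set.

**Definition.** A family $\mathcal F\subset\mathrm{CMin}(M)$ *clusters at* $X\in\mathrm{Ci}(M)$ if every neighbourhood of $X$ contains a member of $\mathcal F$ disjoint from $X$.

If a finite union of families clusters at $X$, then so does one of them. By (F1), $X$ is isolated from minimals exactly when $\mathrm{CMin}(M)$ does not cluster at $X$.

## 3. SPECIAL ORBITAL STRUCTURES.

We recall the structures of [7, section 4]. Let $X\in\mathrm{Ci}(M)$. All orbits in the two definitions below are required to lie in $U\setminus X$, for some compact neighbourhood $U$ of $X$. For orbits $\gamma,\zeta$, write $\gamma\succ\zeta$ if $\zeta\subset\alpha(\gamma)\cup\omega(\gamma)$. Let $\mathcal E$ be the set of finite binary words beginning with $0$.

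**3.1. Trees.** An *$X$-tree* is a family of orbits $(\gamma_a)_{a\in\mathcal E}$ such that, for every $a$,
$$\gamma_{a0}\subset\alpha(\gamma_a),\qquad\gamma_{a1}\subset\omega(\gamma_a),\qquad\gamma_{a0}\not\succ\gamma_a,\qquad\gamma_{a1}\not\succ\gamma_a,$$
and $|\operatorname{cl}\gamma_a|_X\to0$ along every infinite branch of $\mathcal E$.

**3.2. Shells.** An *$X$-$\omega$ shell* is a sequence of orbits $(\gamma_n)_{n\ge1}$ such that, for every $n$,
$$\gamma_n\subset B^-(X),\qquad\gamma_{n+1}\subset\omega(\gamma_n),\qquad\gamma_{n+1}\not\succ\gamma_n,$$
and $|\operatorname{cl}\gamma_n|_X\to0$. An *$X$-$\alpha$ shell* is an $X$-$\omega$ shell of the reversed flow.

*Remark.* Suppose that each immediate successor $\zeta$ of an orbit $\gamma$ satisfies $|\zeta|_X\le\frac12|\gamma|_X$. Since $|\operatorname{cl}\zeta|_X=|\zeta|_X$ and $0<|\gamma|_X<\infty$, the conditions $\zeta\not\succ\gamma$ and the convergence to $0$ then hold automatically.

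The classification uses six conditions on $X$:

- $1.X$: $X$ is an attractor.
- $2.X$: $X$ is a repeller.
- $3.X$: $X$ is isolated from minimals and stagnant.
- $4.X$: $X$ is isolated from minimals and there is an $X$-$\alpha$ shell.
- $5.X$: $X$ is isolated from minimals and there is an $X$-$\omega$ shell.
- $6.X$: $X$ is isolated from minimals and there is an $X$-tree.

Reversing time exchanges $1.X$ with $2.X$ and $4.X$ with $5.X$. It preserves $3.X$, and also $6.X$ (interchange $0$ and $1$ after the first digit).

## 4. LEMMAS.

The first lemma produces an orbit close to $X$ from orbits that come close to $X$.

**Lemma 1.** *Let $N$ be a compact neighbourhood of $X\in\mathrm{Ci}(M)$, let $S\subset M\setminus N$, and put $Y:=\operatorname{cl}\mathcal O^+(S)$. If $Y$ meets $X$ but not $B^+(X)\setminus X$, then, for some $q\in Y$, the set $\omega(q)$ contains an orbit lying in $N\setminus X$.*

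*Proof.* For $T>0$ let
$$C_T:=\{q\in Y\cap\operatorname{bd}N:\ q_t\in N\text{ for all }t\in[0,T]\}.$$
These sets are compact and decrease as $T$ grows. We show that they are nonvoid.

The compact set $D:=\theta([0,T]\times\operatorname{bd}N)$ misses the invariant set $X$. Hence $(\operatorname{int}N)\setminus D$ is a neighbourhood of $X$, and it contains a point $z_s$ with $z\in S$ and $s>0$. Let $r$ be the last time in $[0,s]$ with $z_r\notin\operatorname{int}N$. Then $z_r\in\operatorname{bd}N$, the arc from $z_r$ to $z_s$ lies in $N$, and $s-r>T$ because $z_s\notin D$. Thus $z_r\in C_T$.

Take $q\in\bigcap_TC_T$. Then $\omega(q)\in\mathrm{Ci}(N)$. Since $q\in Y\setminus X$, we have $q\notin B^+(X)$. So $\omega(q)$ has a point outside $X$, and the orbit of this point is as required. ∎

**Lemma 2.** *A set $X\in\mathrm{Ci}(M)$ is isolated from minimals if and only if it satisfies at least one of $1.X$ to $6.X$.*

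*Proof.* No minimal set lies in $B^+(X)\setminus X$ or in $B^-(X)\setminus X$, since a minimal set contains the limit sets of its points. So attractors and repellers are isolated from minimals, which proves the "if" part.

Conversely, let $U$ be a compact neighbourhood of $X$ with no minimal set in $U\setminus X$. If $X$ is stagnant, then $3.X$ holds. Otherwise, reversing time if necessary, we may assume that
$$B^+(X)=X.$$
Let $\Omega$ be the set of orbits lying in $U\setminus X$. If $\gamma\in\Omega$, then every orbit in $(\operatorname{cl}\gamma)\setminus X$ belongs to $\Omega$. Moreover $\alpha(\gamma)$ and $\omega(\gamma)$ meet $X$, because each contains a minimal set. We claim that, for every $\gamma\in\Omega$:

- **(+)** $\omega(\gamma)$ contains an orbit $\zeta\in\Omega$ with $|\zeta|_X\le\frac12|\gamma|_X$.
- **(−)** So does $\alpha(\gamma)$, provided that $\operatorname{cl}\gamma$ misses $B^-(X)\setminus X$.

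Indeed, let $N:=\{x\in U:\operatorname{dist}(x,X)\le\frac12|\gamma|_X\}$ and choose $z\in\gamma\setminus N$. Lemma 1 with $S=\{z\}$ gives (+), because $\omega(q)\subset\omega(\gamma)$ for every $q\in\operatorname{cl}\mathcal O^+(z)$. The same lemma for the reversed flow gives (−).

There are now three possibilities.

*a) $\Omega$ is void.* Let $N\subset U$ be any compact neighbourhood of $X$. By Lemma 1 with $S=M\setminus N$, the set $Y=\operatorname{cl}\mathcal O^+(M\setminus N)$ misses $X$. Thus $V:=M\setminus Y$ is a neighbourhood of $X$ with $\mathcal O^-(V)\subset N$. For $x\in V$, the set $\alpha(x)\in\mathrm{Ci}(U)$ lies in $X$, because $\Omega$ is void. Hence $X$ is a repeller.

*b) The closure of some $\gamma_0\in\Omega$ misses $B^-(X)\setminus X$.* Then (−) and (+) both apply to every orbit in $(\operatorname{cl}\gamma_0)\setminus X$. Starting from $\gamma_0$, obtain $\gamma_{a0}$ from $\gamma_a$ by (−), and $\gamma_{a1}$ from $\gamma_a$ by (+). By the remark in section 3, this is an $X$-tree.

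*c) $\Omega$ is nonvoid, and the closure of each of its members contains an orbit in $B^-(X)\setminus X$.* Let $\gamma_1\in\Omega$ be such an orbit. Given $\gamma_n$, take $\zeta\subset\omega(\gamma_n)$ from (+), and let $\gamma_{n+1}\subset\operatorname{cl}\zeta$ be an orbit in $B^-(X)\setminus X$. Then $\gamma_{n+1}\in\Omega$, $\gamma_{n+1}\subset\omega(\gamma_n)$ and $|\gamma_{n+1}|_X\le\frac12|\gamma_n|_X$. By the same remark, this is an $X$-$\omega$ shell. ∎

The next lemma is the source of all the cardinality statements.

**Lemma 3.** *Suppose that $\mathcal F\subset\mathrm{CMin}(M)$ clusters at each of its members. Then every open set $V$ containing a member of $\mathcal F$ contains at least $\mathfrak c$ compact minimal sets.*

*Proof.* Call a compact set *marked* if its interior contains a member of $\mathcal F$. By (F1), $V$ contains a marked set $N_0$. The interior of a marked set contains two disjoint members of $\mathcal F$, hence two disjoint marked sets. So there are marked sets $N_a$, $a\in\mathcal E$, such that $N_{a0}$ and $N_{a1}$ are disjoint subsets of $N_a$.

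The sets $I_a:=\bigcap_{t\in\mathbb R}\theta(t,N_a)$ are compact, invariant and nonvoid, and they decrease along each infinite branch of $\mathcal E$. Their intersection along a branch therefore contains a compact minimal set. There are $\mathfrak c$ branches, and different branches give disjoint intersections. ∎

The last lemma translates statements about neighbourhoods into the Hausdorff metric.

**Lemma 4.**

*(a) If $\mathcal F$ clusters at $X\in\mathrm{Ci}(M)$, then some sequence in $\mathcal F(M\setminus X)$ converges to a set $Q\in\mathfrak S(\operatorname{bd}X)$. If $\mathcal F\subset\mathrm{Eq}(M)$, then $Q\in\mathrm{Eq}(\operatorname{bd}X)$.*

*(b) The families $\mathrm{CMin}(V)$, with $V\subset M$ open, form a base for the $d_H$-topology of $\mathrm{CMin}(M)$. Hence $\mathcal F\subset\mathrm{CMin}(M)$ is $\mathfrak c$-dense in itself if and only if every open set containing a member of $\mathcal F$ contains at least $\mathfrak c$ members.*

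*Proof.* (a) Choose $\Lambda_n\in\mathcal F(M\setminus X)$ inside a compact neighbourhood of $X$, with $|\Lambda_n|_X\to0$. By (F4), a subsequence converges to some $Q\in\mathfrak S(X)$. Points of $Q$ are limits of points outside $X$, so $Q\subset\operatorname{bd}X$. A limit of singletons is a singleton.

(b) Each $\mathrm{CMin}(V)$ is $d_H$-open, since a compact subset of $V$ has an $\epsilon$-neighbourhood inside $V$. Now let $\Lambda\in\mathrm{CMin}(M)$ and $\epsilon>0$. The family $\{\Gamma\in\mathrm{CMin}(M):d_H(\Gamma,\Lambda)\ge\epsilon\}$ does not cluster at $\Lambda$. Otherwise, by (a), it would accumulate in $\mathfrak S(\Lambda)=\{\Lambda\}$. So, for some open $V\supset\Lambda$, the family $\mathrm{CMin}(V)$ lies in the $\epsilon$-ball about $\Lambda$. ∎

## 5. THE MAIN THEOREM.

**Theorem 1** (Teixeira [7]). *Let $M$ be a locally compact, connected metric space with a continuous flow, and let $K$ be a nonvoid, compact, invariant, proper subset of $M$. Then exactly one of the following five alternatives holds.*

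*Either*

**1.** *$K$ is an attractor;*

*or*

**2.** *$K$ is a repeller;*

*or $K$ is isolated from minimals and at least one of the following is true:*

**3.** *$K$ is stagnant,*

**4.** *there is a $K$-$\alpha$ shell,*

**5.** *there is a $K$-$\omega$ shell,*

**6.** *there is a $K$-tree;*

*or, for some $i\in\{1,\dots,6\}$, at least one of the following is true:*

**7.i.** *a sequence of sets $X\in\mathrm{Eq}(M\setminus K)$, each satisfying $i.X$, converges in $d_H$ to a member of $\mathrm{Eq}(\operatorname{bd}K)$,*

**8.i.** *a sequence of sets $X\in\mathrm{Per}(M\setminus K)$, each satisfying $i.X$, converges in $d_H$ to a member of $\mathfrak S(\operatorname{bd}K)$,*

**9.i.** *a sequence of sets $X\in\mathrm{Am}(M\setminus K)$, each satisfying $i.X$, converges in $d_H$ to a member of $\mathfrak S(\operatorname{bd}K)$;*

*or*

**10.** *$K$ has an open neighbourhood $U$ for which $\mathrm{CMin}(U\setminus K)$ is $\mathfrak c$-dense in itself and at least one of the following is true:*

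- **10.1.** *$\mathrm{Eq}(U\setminus K)$ is $\mathfrak c$-dense in itself and accumulates in $\mathrm{Eq}(\operatorname{bd}K)$.*
- **10.2.** *$\mathrm{Per}(U\setminus K)$ is $\mathfrak c$-dense in itself and accumulates in $\mathfrak S(\operatorname{bd}K)$.*
- **10.3.** *$\mathrm{Am}(U\setminus K)$ is $\mathfrak c$-dense in itself and accumulates in $\mathfrak S(\operatorname{bd}K)$.*
- **10.4.** *There are families $P\subset\mathrm{Per}(U\setminus K)$ and $A\subset\mathrm{Am}(U\setminus K)$, $d_H$-open in $\mathrm{Per}(M)$ and $\mathrm{Am}(M)$ respectively, such that:*
  - *each of them is $\mathfrak c$-dense in itself and accumulates in $\mathfrak S(\operatorname{bd}K)$;*
  - *$K$ is bi-stable in relation to $P^*$ and to $A^*$;*
  - *if $\gamma_n\in P$ and $\operatorname{dist}(\gamma_n,K)\to0$, then $\operatorname{period}(\gamma_n)\to+\infty$.*

*Synopsis.* If the minimal sets do not cluster at $K$, Lemma 2 applies to $K$ (case A). If the isolated ones cluster at $K$, it applies to them (case B.1). In the remaining case B.2, Lemma 3 gives a continuum of minimal sets around each minimal set near $K$. Where periodic orbits are scarce, this continuum must be supplied by aperiodic sets, and conversely.

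*Proof.*

**Case A: $\mathrm{CMin}(M)$ does not cluster at $K$.** By Lemma 2, one of **1** to **6** holds.

**Case B.1: the isolated compact minimal sets cluster at $K$.** By Lemma 2, they are covered by eighteen families, obtained by choosing one of the classes $\mathrm{Eq}$, $\mathrm{Per}$, $\mathrm{Am}$ and one of the conditions $1.X$ to $6.X$. One of these families clusters at $K$, and Lemma 4(a) gives one of **7.1** to **9.6**.

**Case B.2: $\mathrm{CMin}(M)$ clusters at $K$, but its isolated members do not.** Choose an open neighbourhood $U$ of $K$ such that no member of $\mathrm{CMin}(U\setminus K)$ is isolated. This family clusters at each of its members, so Lemma 3 gives:

$(*)$ *An open subset of $U\setminus K$ that contains a compact minimal set contains at least $\mathfrak c$ of them.*

Put $U_n:=U\cap B(K,1/n)$. By $(*)$ and Lemma 4(b), the families $\mathrm{CMin}(U\setminus K)$ and $\mathrm{CMin}(U_n\setminus K)$ are $\mathfrak c$-dense in themselves. We may therefore assume that **10.1**, **10.2** and **10.3** fail for every $U_n$, since otherwise **10** holds. We prove **10.4** for $U$.

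At least one of $\mathrm{Per}(M)$ and $\mathrm{Am}(M)$ clusters at $K$. Otherwise $\mathrm{CMin}(U_n\setminus K)=\mathrm{Eq}(U_n\setminus K)$ for large $n$, and Lemma 4(a) would give **10.1** for $U_n$.

*Claim. Let $\mathcal C$ and $\mathcal D$ be $\mathrm{Per}(M)$ and $\mathrm{Am}(M)$, in either order. If $\mathcal C$ clusters at $K$, then some family $\mathcal R\subset\mathcal D(U\setminus K)$ clusters at $K$ and has all the properties that 10.4 requires of the subfamily of $\mathcal D$.*

The claim finishes this case: it shows that $\mathcal D$ also clusters at $K$, so it can be applied in both orders, and it yields both $P$ and $A$.

To prove the claim, note that $\mathcal C(U_n\setminus K)$ accumulates in $\mathfrak S(\operatorname{bd}K)$, by Lemma 4(a). As **10.2** and **10.3** fail for $U_n$, this family is not $\mathfrak c$-dense in itself. By Lemma 4(b), there is an open set $V_n\subset U_n\setminus K$ that contains some $\Lambda_n\in\mathcal C$ but fewer than $\mathfrak c$ members of $\mathcal C$. Shrinking $V_n$ around $\Lambda_n$ and using (F5), we may arrange that
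$$\operatorname{dist}(V_n,K)>0,\qquad V_n\cap E=\emptyset,\qquad\text{and}\quad V_n\cap F_n=\emptyset\ \text{ if }\mathcal C=\mathrm{Am}(M).$$
Define
$$\mathcal R:=\bigcup_{n\ge1}\mathcal D(V_n).$$
This family is $d_H$-open in $\mathcal D$, by Lemma 4(b).

The cardinal $\mathfrak c$ is not the sum of two smaller cardinals. So, by $(*)$, an open subset of $V_n$ that contains a compact minimal set contains at least $\mathfrak c$ members of $\mathcal D$. This shows that $\mathcal R$ is $\mathfrak c$-dense in itself. It also shows that every $\mathcal D(V_n)$ is nonvoid, since $\Lambda_n\subset V_n$. Thus $\mathcal R$ clusters at $K$, and so accumulates in $\mathfrak S(\operatorname{bd}K)$.

Finally, fix $m$ and put $\delta:=\min_{n\le m}\operatorname{dist}(V_n,K)>0$. A member of $\mathcal R$ that meets $B(K,\delta)$ lies in some $V_n$ with $n>m$. It is therefore contained in $B(K,1/m)$, which proves bi-stability in relation to $\mathcal R^*$. If $\mathcal D=\mathrm{Per}(M)$, it also misses $F_n$, so its period exceeds $m$. The claim is proved.

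**The five alternatives are incompatible.** By Lemma 2, conditions **1** to **6** make $K$ isolated from minimals, whereas all the others make $\mathrm{CMin}(M)$ cluster at $K$. Conditions **7.1** to **9.6** place an isolated minimal set in $U\setminus K$ for every neighbourhood $U$ of $K$, which **10** forbids.

If $K$ is stable, no point $x\notin K$ has $\alpha(x)\cap K\ne\emptyset$. Yet each of **2** to **6** provides such a point:

- For **2**, the neighbourhood $B^-(K)$ differs from $K$, because $M$ is connected and so $K$ is not open.
- For **3** and **5**, this is part of the definition.
- For **4** and **6**, the $\alpha$-limit set of the first orbit is closed and contains orbits arbitrarily near $K$.

Hence **1** excludes **2** to **6**. Reversing time, **2** excludes **3** to **6**. ∎

*Remark.* Connectedness of $M$ was used only to show that **1** and **2** cannot both hold.

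## 6. CARDINALITY OF $\mathrm{Per}(M)$ AND $\mathrm{Am}(M)$.

In [7, section 6] the following two statements are derived from the Continuum Hypothesis, and it is left open whether they hold without it. The construction in Lemma 3 shows that they do.

**Corollary.** *Let $M$ be a locally compact, separable metric space with a continuous flow, and let $\mathcal C$ be $\mathrm{Per}(M)$ or $\mathrm{Am}(M)$. For all but countably many $\Lambda\in\mathcal C$, every neighbourhood of $\Lambda$ contains at least $\mathfrak c$ members of $\mathcal C$.*

*Proof.* For $\mathcal F\subset\mathrm{CMin}(M)$, let $\mathcal F^\circ$ consist of those members all of whose neighbourhoods contain uncountably many members of $\mathcal F$. Fix a countable base of $M$ closed under finite unions. Every member of $\mathcal F\setminus\mathcal F^\circ$ belongs to a countable family $\mathcal F(W)$ with $W$ in this base. So $\mathcal F\setminus\mathcal F^\circ$ is countable, and $\mathcal F^\circ$ clusters at each of its members. It now suffices to show that $\#\mathcal C(V)\ge\mathfrak c$ whenever $V$ is open and $\mathcal C(V)$ is uncountable.

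If $\mathcal C=\mathrm{Am}(M)$, carry out the proof of Lemma 3 for $\mathcal C^\circ$ and $V$. By (F5), each $N_a$ can be chosen disjoint from $F_n$, where $n$ is the length of $a$. The resulting minimal sets miss every $F_n$, so they are aperiodic.

If $\mathcal C=\mathrm{Per}(M)$, then $\mathrm{Per}(V\cap F_n)$ is uncountable for some $n$. The invariant subspace $F_n\setminus E$ is locally compact, and all its minimal sets are periodic orbits. Apply Lemma 3 in this subspace, to the family $\mathrm{Per}(F_n)^\circ$ and the trace of $V$. ∎
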